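\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Xd}{\check X}
\newcommand{\Ai}{\mathbf A_{\mathrm{inf}}}
\newcommand{\BB}{\mathbf B}
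\newcommand{\can}{\mathrm{can}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\nrm}{\|\cdot\|}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Sym}{Sym}

\title{Lie lattices of congruence subgroups and applications to the Arakelov canonical sheaf of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_\Gamma$ be a connected Shimura variety of Hodge type and dimension $n$, attached to a fixed almost simple group over $\QQ$ and to an arbitrary congruence subgroup $\Gamma$ of level $N$. We prove that the normalized stable self-intersection of its Arakelov canonical sheaf is, up to $O(\sum_{p\mid N}\log p)$, the height of the compact dual with respect to the Lie lattice of $\Gamma$. For a class of groups which includes the principal congruence subgroups the error is $O(\log\log N)$. In particular we obtain the analogue of the asymptotic $3g\log N$ of modular curves for Siegel modular varieties of every dimension.
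\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Presentation of the results}

Let $Y$ be a connected Shimura variety of dimension $n$ over $\Qb$ and let $\omega$ be its logarithmic canonical sheaf. Put the K\"ahler--Einstein metric on $\omega$ at infinity, and the integral structure of a semistable model at the finite places. This gives the stable self-intersection $\langle\overline\omega^{\,n+1}\rangle$ and the \emph{canonical height}
\[
h(Y)=\frac{\langle\overline\omega^{\,n+1}\rangle}{(n+1)\,(\omega^n)} .
\]
Invariants of this kind are studied in \cite{Oda,AB}. In Section \ref{sec:prel} we give a definition which does not presuppose a semistable model. For a curve of large genus $g$ with $o(g)$ cusps, $\langle\overline\omega^{\,2}\rangle$ is asymptotic to $4g\,h(Y)$.

The dependence on the level has been investigated for modular curves, with the Arakelov metric at infinity, by computing intersection numbers on explicit models:
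\begin{itemize}
\item For $X_0(N)$, with $N$ squarefree and prime to $6$, the self-intersection is asymptotic to $3g\log N$ \cite{AU,MU}. Dolce and Mercuri \cite{DM} proved the same for the minimal regular model over $\ZZ$ for every $N$ prime to $6$. The next terms are found in \cite{JKSS}.
\item For $X_1(N)$, with suitable squarefree $N$, the constant is again $3$ \cite{May}. The curves $X(N)$ are considered in \cite{GvP}.
\item The stable self-intersection of $X_0(p^k)$ is asymptotic to $2g\log p^k$ for $k=2$ \cite{BC} and for $k=3,4$ \cite{BCD}.
\end{itemize}
In higher dimension there are exact formulas for the self-intersection of the Hodge bundle, and comparisons with $\omega$ on particular models (see for instance \cite{BBK,BH,Guo}). The height of the Hodge bundle does not change with the level, while that of $\omega$ does. At deep level no semistable models are available, so the method used for curves does not apply.

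In this paper we give one formula for all dimensions and all levels. Let $\Lambda$ be a unimodular symplectic lattice of rank $2r$ and put $V=\Lambda_\QQ$. Fix a Shimura subdatum of the Siegel datum of $V$, a component $\mathcal D$ of its symmetric space, and let $G$ be its derived group. We assume that $G$ is almost $\QQ$-simple and that $V^G=0$. We also fix an auxiliary level $M$ (see Section \ref{sec:shim}), and write $\Gamma(1)$ for the group of elements of $G(\QQ)$ which preserve $\mathcal D$ and $\Lambda$ and are trivial modulo $M$. For $N\ge3$ let $\Gamma(N)\subset\Gamma(1)$ be the kernel of reduction modulo $N$. For $\Gamma(N)\subset\Gamma\subset\Gamma(1)$ put $X_\Gamma=\Gamma\backslash\mathcal D$.

Let $\fg=\Lie G$ and $\fg_\ZZ=\fg\cap\End\Lambda$. The compact dual $\Xd$ is a $G$-orbit of Lagrangian subspaces $W$ of $V$, defined over the reflex field $E$. The $n$-dimensional spaces
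\[
\fn_W=\{x\in\fg:\ xV\subset W,\ xW=0\}
\]
embed $\Xd$ in $\PP(\bigwedge^n\fg)$. Let $\delta$ be its degree and $\mathrm{Ch}\in(\Sym^\delta\bigwedge^n\fg_E)^{\otimes(n+1)}$ its Chow form. For a lattice $\fu\subset\fg$ and an embedding $\iota\colon E\to\mathbb C_p$, let $\nrm_{\fu,\iota}$ be the norm induced by $\fu$ on this tensor space, and put
\[
c_\iota(\fu)=\frac1{(n+1)\delta}\log\frac{\|\mathrm{Ch}\|_{\fu,\iota}}{\|\mathrm{Ch}\|_{\fg_\ZZ,\iota}},
\qquad
h(\Xd,\fu)=\frac1{[E:\QQ]}\sum_p\sum_\iota c_\iota(\fu).
\]
Let $\overline\Gamma$ be the closure of $\Gamma$ in $\prod_p\mathrm{GL}(\Lambda_p)$ and let $U_p=\overline\Gamma\cap\mathrm{GL}(\Lambda_p)$. The \emph{Lie lattice} $\fg_\Gamma$ is the lattice spanned by $\log U_p$ at the primes $p\mid N$ and equal to $\fg_\ZZ$ at the others.

\begin{theorem}\label{thm:A}
For every $N\ge3$ and every group $\Gamma(N)\subset\Gamma\subset\Gamma(1)$,
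\[
h(X_\Gamma)=h(\Xd,\fg_\Gamma)+O\Big(\sum_{p\mid N}\log p\Big).
\]
\end{theorem}

Here and below, implied constants depend only on $(G,\mathcal D,\Lambda,M)$. The error does not grow with the exponents in $N$, but for squarefree $N$ it is as large as the main term. We can reduce it for groups defined by orders. Let $R$ be a subring of $\End\Lambda$ containing $N\End\Lambda$, and let $R_p=R\otimes\ZZ_p$. We say that $\Gamma$ is \emph{of type $R$} if
\begin{itemize}
\item $\Gamma$ normalizes $R$ and contains the squares of the elements of $\Gamma(1)\cap R$;
\item for every $p$, the index of $\Gamma\cap R_p$ in $\Gamma$ is prime to $p$.
\end{itemize}
We call a lattice $\fu$ \emph{reduced at $p$} if the normalization of the closure of $\Xd$ in $\PP(\bigwedge^n\fu)_{\OO_E}$ has reduced fibres above $p$.

\begin{theorem}\label{thm:B}
Let $\Gamma$ be of type $R$, and let $\mathcal P$ be the set of primes dividing $N$ at which $\fg\cap R$ is not reduced. Then
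\[
-O(\log\log N)\ \le\ h(X_\Gamma)-h(\Xd,\fg\cap R)\ \le\ O\Big(\log\log N+\sum_{p\in\mathcal P}\log p\Big).
\]
\end{theorem}

When $G=\mathrm{Sp}_{2r}$, fix a primitive vector $e\in\Lambda$. Let $\Gamma_1(N)$ and $\Gamma_0(N)$ be the stabilizers in $\Gamma(1)$ of $e$ and of $\ZZ e$ modulo $N$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For every $G$ we have $h(X_{\Gamma(N)})=n\log N+O(\log\log N)$.
\item[(ii)] Let $G=\mathrm{Sp}_{2r}$. If $\Gamma=\Gamma_1(N)$, or if $\Gamma=\Gamma_0(N)$ with $N$ squarefree, then
\[
h(X_\Gamma)=\kappa_r\log N+O(\log\log N),\qquad
\kappa_r=\frac{\int_0^1\min\{r,(r+1)(1-x)\}\,(1-x^2)^{r-1}dx}{\int_0^1(1-x^2)^{r-1}dx}.
\]
\item[(iii)] Fix $p$ and a closed subgroup $H$ of $G(\QQ_p)\cap\mathrm{GL}(\Lambda_p)$. Let $\Gamma^{(k)}$ consist of the elements of $\Gamma(1)$ congruent to an element of $H$ modulo $p^k$. Then $h(X_{\Gamma^{(k)}})=\kappa\log p^k+O_{p,H}(1)$, where $(n+1)\delta[E:\QQ]\kappa$ is an integer.
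\end{enumerate}
\end{corollary}

One has $\kappa_1=3/4$, which corresponds to $3g\log N$, and $\kappa_2=44/27$. For $G=\mathrm{SL}_2$ the variety $\Xd$ is the conic $\det=0$, and
\begin{equation}\label{eq:conic}
h(\Xd,\fu)=\tfrac12\log[\fg_\ZZ:\fu]-\tfrac14\log\gcd\{\det x:x\in\fu\}.
\end{equation}
For $\Gamma_0(p^k)$ with $k\ge2$ and $p\ge5$, the index is $p^{k+1}$ and the gcd is $p^2$. Thus \eqref{eq:conic} also accounts for the constant $2$ of \cite{BC,BCD}.\footnote{For full level $N$ we get $4g\log N$. This agrees with \cite{BC}, because $X(p)$ is a tame covering of $X_0(p^2)$. It is not the constant quoted in \cite{DM} for the minimal regular model of $X(N)$. None of these results on curves is used here.}

\subsection{Overview of the paper}

At a finite place we compare three norms on pluricanonical forms. The first is the canonical norm, the second comes from the Hodge bundle, and the third is attached to a lattice $\fu\subset\fg$ through Hodge--Tate periods. In terms of relative volumes,
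\begin{equation}\label{eq:split}
h(X_\Gamma)=\underbrace{h_0}_{(a)}+\underbrace{\sum_p\vol_p(\nrm_\fu,\nrm_\Hdg)}_{(b)}+\underbrace{\sum_p\vol_p(\nrm_\can,\nrm_\fu)}_{(c)},
\end{equation}
where $p$ runs over the divisors of $N$ and a fixed finite set of primes, and $\vol_p$ is an average over the places above $p$.
\begin{itemize}
\item[$(a)$] is independent of $\Gamma$.
\item[$(b)$] is computed on $\Xd$, in the spirit of Hirzebruch proportionality. We use Scholze's approximation of the period map at finite level \cite{Sch} (see also \cite{PS}).
\item[$(c)$] is small when $\fu$ is the Lie lattice. This is the main point, and it amounts to finding the size of the largest $p$-adic polydiscs in $X_\Gamma$.
\end{itemize}
To bound polydiscs from above we use the identification of the Kodaira--Spencer map with the geometric Sen operator, due to Pan and Rodr\'iguez Camargo \cite{Pan,RC} (see also \cite{How}). To construct polydiscs we deform the Hodge filtration, and we control the monodromy by a factorization on the Fargues--Fontaine curve. Discs in Shimura varieties are studied for a different purpose in \cite{OSZ}.

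Section \ref{sec:prel} collects definitions and quoted results. Section \ref{sec:lat} treats $(b)$. Section \ref{sec:main} treats $(c)$ and proves the theorems. Appendix \ref{app} contains the computations for Corollary \ref{cor}.

\section{Preliminaries}\label{sec:prel}

\subsection{Arakelov theory}

Let $C=\mathbb C_p$, with $|p|=1/p$ and valuation $v(p)=1$. Let $Y$ be an integral projective variety of dimension $n$ over $C$, and let $L$ be an ample $\QQ$-line bundle. A \emph{graded norm} is a submultiplicative family of norms on the spaces $H^0(Y,mL)$, for $m$ sufficiently divisible, which is within $e^{O(m)}$ of a sup norm. The relative volume
\[
\vol(\nrm,\nrm')=\lim_m\frac1{m\,h^0(mL)}\log\frac{\det\nrm'}{\det\nrm}
\]
exists \cite[Section 9]{BE}. If $\nrm\le e^{cm}\nrm'$, it is at least $-c$.

We write metrics additively: $|\cdot|_{\psi+\varphi}=e^{-\varphi}|\cdot|_\psi$. A semipositive model metric is given by a nef $\QQ$-line bundle on a model with reduced special fibre. For such metrics $\psi_i$, given by $\mathcal L_i$, the measure $\MA(\psi_1,\dots,\psi_n)$ has mass $(\mathcal L_1\cdots\mathcal L_n\cdot Z)/(L^n)$ at the Berkovich point attached to a component $Z$ of the special fibre. By \cite[Theorem A]{BE}, the sup norms satisfy
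\begin{equation}\label{eq:energy}
\vol(\nrm_\psi,\nrm_{\psi'})=\mathcal E(\psi,\psi'):=\frac1{n+1}\sum_{j=0}^n\int(\psi-\psi')\MA(\psi^{j},\psi'^{\,n-j}).
\end{equation}
Suppose that $Y$ is embedded in a projective space and that $\psi,\psi'$ are induced by two lattices. Then $\mathcal E(\psi,\psi')$ is the logarithm of the ratio of the two norms of the Chow form, divided by $(n+1)\deg Y$ (see \cite[Section 4.3]{BGS} and \cite{Gub}).

\begin{lemma}\label{lem:max}
If $\psi$ is a semipositive model metric and $s\in H^0(Y,mL)$, then $|s|_\psi$ attains its maximum on the support of $\MA(\psi^n)$.
\end{lemma}
\begin{proof}
Suppose not, and scale the maximum to be $1$. For small $\epsilon\in\QQ_{>0}\log p$, the semipositive model metric $\psi'=\psi+\max(\frac1m\log|s|_\psi,-\epsilon)$ equals $\psi-\epsilon$ near the support. Hence $\MA(\psi'^{\,n})\ge\MA(\psi^n)$, and equality holds because the total masses agree. By the uniqueness theorem of \cite{YZ}, $\psi'-\psi$ is constant. This is absurd.
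\end{proof}

Let $\DD$ be the closed unit polydisc over $C$, with coordinates $z_1,\dots,z_n$, and put $dz=dz_1\wedge\dots\wedge dz_n$.

\begin{definition}
Let $s$ be an $m$-canonical form on a smooth variety $Y^\circ$ of dimension $n$ over $C$, with logarithmic poles at infinity. Its \emph{canonical norm} is
\[
\|s\|_\can=\sup_{f}\big|(f^*s/dz^m)(0)\big|,
\]
where $f$ runs over the analytic maps $\DD\to Y^\circ$.
\end{definition}

If $Y^\circ$ has a proper semistable model with horizontal boundary $\Delta$, the unit ball of this norm is $H^0(\omega(\Delta)^{m})$. One inclusion is seen on the residue polydiscs at smooth points. For the other, integral logarithmic forms pull back to integral forms at the Gauss point of $\DD$, and the maximum principle applies. Compare Temkin's K\"ahler seminorm \cite{Tem}.

\subsection{Shimura varieties}\label{sec:shim}

We take $M$ divisible by $12$, and such that $X=X_{\Gamma(1)}$ is a closed subvariety of the Siegel variety $\mathcal A_{r,M}$ (see \cite[1.15]{Del}). Let $A\to X$ be the universal abelian scheme. The coverings $X_\Gamma\to X$ are defined over $\Qb\subset\mathbb C$, and so are their minimal compactifications $X_\Gamma^*$. The Hodge line bundle $\lambda$ is ample on $X_\Gamma^*$. We normalize $\Xd$ to be the orbit of $V^{-1,0}$, and we write $\OO(1)=\det(V/W)$.

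Since $G$ is almost $\QQ$-simple, the Killing form is a rational multiple of the trace form of $V$. Hence there are integers $a,b>0$ and a $G$-equivariant isomorphism $(\det\fn_W)^{-a}\cong\OO(b)$ on $\Xd$. By \cite{Mum} there is a corresponding isomorphism $\omega^a\cong\lambda^b$ on a toroidal compactification of $X$. We fix both over $\Qb$. The logarithmic $m$-canonical forms on $X_\Gamma$ are then the sections of $\lambda^{bm/a}$ on $X^*_\Gamma$.

For each $\iota\colon\Qb\to C$, semi-abelian models define a metric on $\lambda$, and hence on $\omega$. We call it the \emph{Hodge metric}. It comes from an ample bundle on the integral minimal compactification \cite{FC}. Let $h_0$ be the normalized self-intersection of $\omega$ with the Hodge metrics at the finite places and the K\"ahler--Einstein metrics at infinity, in the sense of \cite{BKK}. All these metrics are pulled back from $X$, so $h_0$ does not depend on $\Gamma$. We define
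\[
h(X_\Gamma)=h_0+\sum_p\vol_p(\nrm_\can,\nrm_\Hdg),
\]
where $\vol_p$ is the average over the embeddings into $\mathbb C_p$ of a number field of definition. We shall see that $\nrm_\can$ is a graded norm and that almost all terms vanish. If there is a semistable model on which $\omega$ is relatively nef, \eqref{eq:energy} shows that $h(X_\Gamma)$ is the normalized self-intersection on that model.

\subsection{Hodge--Tate periods}

Let $B$ be an abelian variety over $C$, let $\mathsf H$ be its first de Rham homology, and let $F\subset\mathsf H$ be the Hodge filtration, so that $\mathsf H/F=\Lie B$. Trivialize $\ZZ_p(1)$. In the Hodge--Tate sequence
\begin{equation}\label{eq:HT}
0\to\Lie B\to T_pB\otimes C\to F\to0
\end{equation}
both maps are integral for the lattices $\Lie^\circ B$ and $F^\circ$ given by semi-abelian models. By a theorem of Fargues \cite[Section 1]{PS}, the image of $T_pB\otimes\OO_C$ contains $p^{2/(p-1)}F^\circ$. The dual statement holds for the first map.

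For $y\in X_\Gamma(\Qb)$, the complex uniformization identifies $T_pA_y$ with $\Lambda_p$, up to $\Gamma$. Given $\iota$, let $W_y\subset V_C$ be the image of $\Lie A_y$. Composing the Kodaira--Spencer map with \eqref{eq:HT} gives
\[
\Theta\colon T_yX_\Gamma\otimes C\longrightarrow\mathrm{Hom}(F,\Lie A_y)\longrightarrow\End V_C .
\]
By Blasius' theorem \cite{Bla}, the de Rham comparison isomorphism respects Hodge tensors. So it carries $G$ to the corresponding group $G_{\mathrm{dR}}\subset\mathrm{Sp}(\mathsf H)$. It follows that $W_y\in\Xd(C)$ and that $\Theta$ is an isomorphism onto $\fn_{W_y}$ (see also \cite[Theorem 1.1.4]{RC}).

\section{Metrics attached to a lattice}\label{sec:lat}

\begin{center}
\framebox{From now on we fix $p$ and $\iota\colon\Qb\to C$. Constants are independent of $p$, $\iota$, $N$ and $\Gamma$.}
\end{center}

\subsection{The Lie lattice}

Strong approximation for the simply connected cover of $G$ shows that
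\begin{equation}\label{eq:SA}
\exp(p^cN\fg_{\ZZ_p})\subset\overline{\Gamma(N)}
\end{equation}
for a constant $c$, also when $N=1$. So $U_p$ is open in $G(\QQ_p)$, and $\log U_p$ spans a $\Gamma$-stable lattice $\fu_p$.

\begin{lemma}\label{lem:lie}
\begin{enumerate}
\item[(i)] There is a constant $c\geq0$ such that $\fv=p^c\fu_p$ satisfies $\fv\subset p^2\End\Lambda_p$, $[\fv,\fv]\subset p^2\fv$ and $\exp\fv\subset U_p$. The index of $\exp(p^5\fv)$ in $U_p$ has bounded $p$-adic valuation.
\item[(ii)] If $\Gamma$ is of type $R$, then $\fu_p$ and $\fg_{\QQ_p}\cap R_p$ agree up to a factor $p^{O(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $U_p\cap(1+p^2\End\Lambda_p)$ is a torsion-free pro-$p$ group of rank at most $4r^2$, and its index has bounded valuation. By \cite[Theorems 3.10 and 4.5]{DDMS} it has a characteristic uniform subgroup $U'$ of index $p^{O(1)}$. Then $\log U'$ is a Lie lattice and $p^{O(1)}\fu_p\subset\log U'\subset\fu_p$.

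(ii) If $x\in\fg_{\QQ_p}\cap R_p$, then $\exp(p^cx)$ lies in the closure of $\Gamma(1)\cap R$ by \eqref{eq:SA}. So its square lies in $U_p$. Conversely, each element of $U_p$ has a power in $1+p^2R_p$ whose exponent has bounded valuation.
\end{proof}

In a basis of $\fv$, the Baker--Campbell--Hausdorff series has the form
\begin{equation}\label{eq:BCH}
x*y=x+y+Q(x,y),
\end{equation}
where the coefficients of $Q$ lie in $p\ZZ_p$ and tend to $0$.

\subsection{The period map at finite level}

Let $\fu\subset\fg_{\QQ_p}$ be any $\Gamma$-stable lattice. For an $m$-canonical form $s$ and $y\in X_\Gamma(\Qb)$ put
\[
|s|_\fu(y)=\big|s\big((\partial_1\wedge\dots\wedge\partial_n)^m\big)\big|,\qquad\|s\|_\fu=\sup_y|s|_\fu(y),
\]
where the $\Theta(\partial_i)$ form a basis of $\fn_{W_y}\cap(\fu\otimes\OO_C)$.

The lattice $\fu$ also defines a semipositive model metric $\psi_\fu$ on $(\det\fn_W)^{-1}=\frac ba\OO(1)$. Write $\psi_0$ for the metric defined by $\fg_\ZZ$. For a metric $\psi$ on this bundle, the isomorphisms $\det(V_C/W_y)\cong\lambda_y$ of \eqref{eq:HT} give norms on the lines $\omega_y$, which we denote by $\pi^*\psi$. By construction $|\cdot|_\fu/|\cdot|_{\pi^*\psi_\fu}$ does not depend on $\fu$.

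We bound this ratio by taking $\fu=\fg_{\ZZ_p}$. The dual Kodaira--Spencer map $\Sym^2F\to\Omega^1(\log)$ is surjective on a toroidal compactification, by exactness of canonical extensions. The metric which it induces on $\omega$ is therefore within a bounded factor of the Hodge metric. Similarly, $\psi_0$ is within a bounded distance of the metric induced by $\Lambda$. By spreading out, both comparisons are equalities for $p\nmid M_0$, where $M_0$ is a fixed multiple of $M$. Together with Fargues' bound this gives
\begin{equation}\label{eq:compare}
\log\frac{|\cdot|_\fu}{|\cdot|_{\pi^*\psi_\fu}}=O\Big(\frac{\log p}p\Big),\qquad
\log\frac{|\cdot|_\Hdg}{|\cdot|_{\pi^*\psi_0}}=O\Big(\frac{\log p}p\Big)\qquad\text{on }\omega .
\end{equation}
We enlarge $M_0$ so that the following hold away from $M_0$: the field $E$ is unramified; $\fg_\ZZ$ is reduced; the closure of $X$ in $\mathcal A_{r,M}$ is smooth, and fibrewise dense in its closure in the minimal compactification; and $\omega^a\cong\lambda^b$ extends to this smooth model.

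\begin{lemma}\label{lem:period}
Let $\mathcal Y$ be a formal model of $\Xd_C$ with reduced special fibre, which dominates the closures of $\Xd$ in $\PP(\bigwedge^r\Lambda)$, $\PP(\bigwedge^n\fg_\ZZ)$ and $\PP(\bigwedge^n\fu)$. For every large $k$ there are a normal subgroup $\Gamma'\subset\Gamma$ of finite index, a formal model $\mathcal X$ of $X^*_{\Gamma'}$ with reduced special fibre, and a finite morphism $\bar\pi\colon\mathcal X_s\to\mathcal Y_s$, such that:
\begin{enumerate}
\item[(i)] locally on $\mathcal Y$, $\bar\pi$ is the reduction of a finite map of affinoids $\pi_J$ with $\pi_J(y)\equiv W_y$ modulo $p^k$ for $y\in X_{\Gamma'}(\Qb)$;
\item[(ii)] $\bar\pi_*[\mathcal X_s]=d\,[\mathcal Y_s]$ for some integer $d$;
\item[(iii)] for $\psi\in\{\psi_0,\psi_\fu\}$, $\pi^*\psi$ is a model metric on $\mathcal X$, and its bundle restricts on $\mathcal X_s$ to the pullback of the bundle of $\psi$.
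\end{enumerate}
\end{lemma}
\begin{proof}
The Lagrangian Grassmannian is covered by affinoids on each of which one Pl\"ucker coordinate $s_J$ has the largest absolute value. Let $\Xd_J$ be their intersections with $\Xd$. By \cite[Theorem 3.3.18]{Sch}, their preimages under the Hodge--Tate period map come from affinoids in the minimal compactification of the Siegel variety of level $Mp^j$, for $j$ large. Moreover, the Pl\"ucker coordinates are uniform limits there of sections of $\lambda$ of finite level.

Take $\Gamma'=\Gamma\cap\Gamma(Mp^j)$ and pull back. We get an affinoid covering $\{V_J\}$ of $X^*_{\Gamma'}$, and maps from $V_J$ to a polydisc which approximate $y\mapsto W_y$ as closely as we wish. Since $X_{\Gamma'}(\Qb)$ is dense, their images lie in an arbitrarily small neighbourhood of $\Xd_J$. As $\Xd_J$ is smooth, we can correct them to maps $\pi_J\colon V_J\to\Xd_J$ which satisfy the congruence in (i) \cite{Elk}.

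For $k$ large in terms of $\mathcal Y$, the preimages of a formal affinoid covering of $\mathcal Y$ refining $\{\Xd_J\}$ do not depend on $J$, and neither do the reductions of the $\pi_J$. These preimages define $\mathcal X$, and the reductions glue to $\bar\pi$. This morphism is affine and proper, hence finite. So the $\pi_J$ are finite \cite[6.3.5]{BGR}. Approximating the $s_J$ themselves gives (iii).

The generic degree of $\pi_J$ is constant on each connected component of the smooth space $\Xd_J$. By the projection formula \cite[Section 4]{Gub}, it equals the multiplicity of $\bar\pi_*[\mathcal X_s]$ along every irreducible component of the corresponding open subset of $\mathcal Y_s$. Thus two components of $\mathcal Y_s$ which meet have the same multiplicity. Since $\mathcal Y_s$ is connected, (ii) follows.
\end{proof}

\subsection{Volumes and extremal points}

\begin{proposition}\label{prop:vol}
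We have $\vol(\nrm_\fu,\nrm_\Hdg)=c_\iota(\fu)+O(\log p/p)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:period}, $\pi^*\psi_\fu$ and $\pi^*\psi_0$ are semipositive model metrics on $X^*_{\Gamma'}$, and their mixed measures push forward to those of $\psi_\fu$ and $\psi_0$. Hence
\[
\mathcal E(\pi^*\psi_\fu,\pi^*\psi_0)=\mathcal E(\psi_\fu,\psi_0)=c_\iota(\fu).
\]
Both metrics are invariant under $\Gamma/\Gamma'$. Taking norms, they descend to semipositive model metrics on $X^*_\Gamma$ with the same energy. Now apply \eqref{eq:energy} and \eqref{eq:compare}.
\end{proof}

\begin{proposition}\label{prop:points}
Let $s\ne0$ be a logarithmic $m$-canonical form on $X_\Gamma$, and let $k_0\ge2$. There is a point $y\in X_\Gamma(\Qb)$ such that:
\begin{enumerate}
\item[(i)] $|s|_\fu(y)\ge p^{-O(m/p)}\|s\|_\fu$;
\item[(ii)] $A_y$ has good reduction over $\OO_C$;
\item[(iii)] $W_y=\exp(x)W_0$, where $x\in p^{k_0}\fg_\ZZ\otimes\OO_C$ and $W_0\in\Xd(L_0)$ for a field $L_0$ of bounded degree over $\QQ_p^{\mathrm{nr}}$.
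\end{enumerate}
If $p\nmid M_0$ and $\fu$ is reduced at $p$, we can take $L_0=\QQ_p^{\mathrm{nr}}$.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:period}, with $k$ large in terms of $k_0$ and $\mathcal Y$. By Lemma \ref{lem:max}, $|s|_{\pi^*\psi_\fu}$ is maximal on the general residue classes of a component $Z$ of $\mathcal X_s$ of positive degree. Let $\mathcal Y_\fu$ be the closure of $\Xd$ in $\PP(\bigwedge^n\fu)$ over the integers of $L_1=\iota(E)\QQ_p^{\mathrm{nr}}$. The component $\bar\pi(Z)$ is generically finite over the special fibre of $\mathcal Y_\fu$.

A general linear projection $\mathcal Y_\fu\to\PP^n$ is finite of degree $\delta$. Taking preimages of $L_1$-points, we see that every general residue class of $\bar\pi(Z)$ contains a point $W_0$ of degree at most $\delta$ over $L_1$. In the reduced case the normalization of $\mathcal Y_\fu$ is smooth at the generic points of its special fibre, so Hensel's lemma gives a point $W_0$ over $L_1=\QQ_p^{\mathrm{nr}}$.

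Over a small open subset of $\bar\pi(Z)$ the components of $\mathcal X_s$ are disjoint. The affinoid belonging to $Z$ is then finite and surjective over the corresponding affinoid of $\Xd$. So $W_0=\pi_J(y_0)$ for a point $y_0$ in a general residue class of $Z$. Choose $y\in X_{\Gamma'}(\Qb)$ close to $y_0$. Then (i) follows from \eqref{eq:compare}, and $W_y\equiv W_0$ modulo $p^k$. Since $\fg$ generates the tangent bundle of the proper variety $\Xd$, the implicit function theorem applies uniformly and gives (iii).

If $X$ is compact, (ii) holds for all $y$ by the solution of Morita's conjecture (see \cite{Mad}). Otherwise $G_{\mathbb R}$ has no compact factor, so the spaces $\fn_W$ span $\fg_C$. A vector lying in every $W$ is thus killed by $\fg$, and is zero. Therefore, for each primitive $\ell\in\Lambda_p$, the distance from $\ell$ to $W$ is positive at the Berkovich points of the components of $\mathcal Y_s$. This distance is $1$-Lipschitz in $\ell$. By compactness there is $\epsilon>0$, depending only on $\mathcal Y$, such that the distance is at least $\epsilon$ for all $\ell$ and all $W$ in general residue classes. For large $k$ we get $W_y\cap\Lambda_p=0$. But $W_y$ contains the Tate module of the torus in the Raynaud extension of $A_y$. This proves (ii).
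\end{proof}

\section{Asymptotics for the self-intersection of $\overline\omega$}\label{sec:main}

We now estimate the term $(c)$ of \eqref{eq:split}. Throughout, $s$ is a logarithmic $m$-canonical form on $X_\Gamma$. When $\Gamma$ is of type $R$ we put $\fu_R=\fg_{\QQ_p}\cap R_p$.

\subsection{A Schwarz lemma}

Let $f\colon\DD\to X_\Gamma$ be analytic, and let $I$ be the inertia group of the completed residue field at the Gauss point of $\DD$. The value group is divisible, so $I$ is a pro-$p$ group. Since $12\mid M$, the abelian variety at this point has a full level structure of order $3$ or $4$ prime to $p$. It therefore has semi-abelian reduction \cite{FC}. So $I$ acts unipotently, and hence trivially, on the Tate modules away from $p$. Thus \emph{the image of $I$ in $\overline\Gamma$ is a pro-$p$ subgroup of $U_p$}.

\begin{lemma}\label{lem:chart}
Let $Y\to X_\Gamma$ be a finite \'etale Galois covering in whose group $I$ has image of order $p^j$. Then $\DD\times_{X_\Gamma}Y$ contains a connected affinoid $\mathcal V$ whose Shilov point lies over the Gauss point, whose formal model is \'etale over a torus with coordinates $w_1,\dots,w_n$, and on which $|\partial w_l/\partial z_i|\le p^{2j}$.
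\end{lemma}
\begin{proof}
The canonical reduction of the fibre product is generically smooth, which gives $\mathcal V$ and the $w_l$. At the Gauss point, $\partial=\partial/\partial z_i$ has operator norm at most $1$. The field at the Shilov point is obtained by an unramified extension, which preserves this bound, followed by $j$ Kummer extensions of degree $p$. Consider one of them, generated by $u$. For $x=\sum_{l<p}x_lu^l$, averaging over the Galois group gives $|x_lu^l|\le p|x|$. Also $\partial u/u=\partial(u^p)/(pu^p)$. So each step multiplies the norm of $\partial$ by at most $p^2$.
\end{proof}

\begin{proposition}\label{prop:schwarz}
\begin{enumerate}
\item[(i)] For every $\Gamma$ we have $\|s\|_\can\le p^{O(m)}\|s\|_{\fu_p}$.
\item[(ii)] If $\Gamma$ is of type $R$, then $\|s\|_\can\le\|s\|_{\fu_R}$.
\item[(iii)] If $p\nmid NM_0$, then $\|s\|_\can=\|s\|_\Hdg$.
\end{enumerate}
\end{proposition}
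\begin{proof}
We may assume that $f$ is generically \'etale, since otherwise $f^*s=0$. In the situation of Lemma \ref{lem:chart}, the points above $X_\Gamma(\Qb)$ are then dense in $\mathcal V$. The maximum principle gives
\[
|(f^*s/dz^m)(0)|\le p^{2jnm}\sup_{\mathcal V}|s/dw^m| .
\]
If $\Theta(\partial/\partial w_l)\in\fu\otimes\OO_C$ for all $l$ at those points, the supremum is at most $\|s\|_\fu$.

(i) Take $\fv$ as in Lemma \ref{lem:lie} and $Y=X_{\Gamma\cap\exp(p^5\fv)}$. Then $j=O(1)$. We use two known facts. First, let $\mathbb L$ be a $\ZZ_p$-local system on $\mathcal V$ which is trivial modulo $p^5$. Its geometric Sen operators, that is, the logarithms of the generators of the Galois group of the tower $w^{1/p^\infty}$, preserve $\mathbb L\otimes\widehat\OO^+$. This is Faltings' descent of small representations (\cite{Fal05}, \cite[II.14]{AGT}). Second, for the local system attached to an algebraic representation of $G$, these operators are given by the action of $\pm\Theta(w_l\partial/\partial w_l)$ \cite[Theorem 1.1.4]{RC}.

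Let $\mathbb L_i$ be the lattice of functions on $G_{\QQ_p}$ which are polynomials of degree at most $i$ in the matrix entries and are bounded by $1$ on $\exp(\fv\otimes\OO_C)$. By \eqref{eq:BCH}, translation by $\exp(p^5\fv)$ preserves $\mathbb L_i$ and is trivial on it modulo $p^5$. So $\vartheta=\Theta(\partial/\partial w_l)$ preserves $\mathbb L_i\otimes\OO_C$ for all $i$. Let $\ell\in\fv^\vee$, extended linearly to $\End V_{\QQ_p}$. A long truncation $P$ of the series $\ell\circ\log$ belongs to some $\mathbb L_i$. Thus $|\ell(\vartheta)|=|(\vartheta P)(1)|\le1$. Hence $\vartheta\in\fv\otimes\OO_C\subset\fu_p\otimes\OO_C$.

(ii) Take $Y=X_{\Gamma\cap R_p}$, so that $j=0$. Over $Y$ there is an abelian scheme $B$, related to $A^{2r}$ by a $p$-power isogeny, with $T_pB=R_p\subset\End\Lambda_p=\Lambda_p^{2r}$. By Zarhin's trick, $(B\times B^\vee)^4$ is principally polarized. It has a level $3$ or $4$ structure prime to $p$. After shrinking $\mathcal V$, its classifying map extends to a map from the formal model of $\mathcal V$ to a smooth integral toroidal compactification, and local equations of the boundary pull back to constants times units. On that compactification the Kodaira--Spencer map takes $\Sym^2F$ to $\Omega^1(\log)$ \cite[Chapter IV]{FC}. So $\partial/\partial w_l$ maps $F^\circ$ to $\Lie^\circ B$. Since \eqref{eq:HT} is integral, left multiplication by $\Theta(\partial/\partial w_l)$ preserves $R\otimes\OO_C$. Applying it to $1$ gives $\Theta(\partial/\partial w_l)\in\fu_R\otimes\OO_C$.

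(iii) The argument of (ii), with $Y=X_\Gamma$ and $B=A$, shows that $\partial/\partial w_l$ maps $F^\circ$ to $\Lie^\circ A$. Hence $\|s\|_\can\le\|s\|_\Hdg$. Conversely, $\|s\|_\Hdg$ is attained above a residue polydisc of the smooth model of $X$. The covering $X_\Gamma\to X$ splits over this open polydisc, because $p\nmid N$. Exhausting it by closed polydiscs gives the other inequality.
\end{proof}

\subsection{Construction of polydiscs}\label{sec:discs}

\begin{proposition}\label{prop:discs}
\begin{enumerate}
\item[(i)] For every $\Gamma$ we have $\|s\|_\can\ge p^{-O(m)}\|s\|_{\fu_p}$.
\item[(ii)] If $\Gamma$ is of type $R$, $p\nmid M_0$ and $\fg\cap R$ is reduced at $p$, then $\|s\|_\can\ge p^{-O(m/p)}\|s\|_{\fu_R}$.
\end{enumerate}
\end{proposition}

The proof occupies this subsection and the next. Let $\fu=\fu_p$ in case (i) and $\fu=\fu_R$ in case (ii). Take $y$, $x$, $W_0$ and $L_0$ as in Proposition \ref{prop:points}, with $k_0$ large in terms of $\fu$. Let $\Ai\subset\BB^+=\BB^+_{\mathrm{dR}}$ be Fontaine's rings, let $\xi=p-[p^\flat]$, and let $t$ be the cyclotomic period. The image of $t/\xi$ in $C$ has valuation $1/(p-1)$.

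\paragraph{Lifting the tangent vectors.}
Let $c_1$ be the least integer such that the different of $L_0/\QQ_p^{\mathrm{nr}}$ divides $p^{c_1}$. It is bounded, and it is $0$ in case (ii). We claim that, inside $\BB^+$,
\begin{equation}\label{eq:newton}
\OO_{L_0}\subset p^{-4c_1}\Ai+\xi^3\BB^+ .
\end{equation}
Indeed, let $P$ be the minimal polynomial of a uniformizer, and let $u\in\Ai$ lift this uniformizer. Work in the image of $\Ai[\xi/p^{2c_1}]$ in $\BB^+/\xi^3$. There $P'(u)$ divides $p^{c_1}$ and $P(u)/P'(u)^2$ is nilpotent. Newton's method gives the root of $P$ in this ring, which proves \eqref{eq:newton}.

Lift $x$ to $\tilde x\in p^{k_0}\fg_\ZZ\otimes\Ai$, and put $\widetilde W=\exp(\tilde x)W_0\in\Xd(\BB^+)$. Let $\nu_1,\dots,\nu_n$ be the conjugates by $\exp(\tilde x)$ of a basis of $\fn_{W_0}\cap(\fu\otimes\OO_{L_0})$. For large $k_0$ this conjugation preserves $\fu\otimes\Ai$. Hence
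\begin{equation}\label{eq:nu}
\nu_i\in\fn_{\widetilde W},\qquad\nu_i\in p^{-4c_1}\fu\otimes\Ai+\xi^3\fg\otimes\BB^+,
\end{equation}
and the reductions $\bar\nu_i$ form a basis of $\fn_{W_y}\cap(\fu\otimes\OO_C)$.

\paragraph{Passing to de Rham homology.}
Let $\alpha\colon V\otimes\BB^+\to\mathsf H\otimes\BB^+$ be the comparison map of $A_y$. We use the following standard properties (see \cite{Fal99,SW13}).
\begin{itemize}
\item It extends to an isomorphism from $\mathbb M=V\otimes\BB^++\xi^{-1}\widetilde W$ onto $\mathsf H\otimes\BB^+$.
\item Modulo $\xi$, the maps $\alpha$ on $V$ and $\alpha/t$ on $\widetilde W$ induce the two identifications in \eqref{eq:HT}, up to sign.
\item It sends $T_pA_y$ into the Dieudonn\'e module over $\mathbf A_{\mathrm{cris}}$. This module is free and reduces to the integral homology $\mathsf H^\circ$.
\end{itemize}
The operator $\nu_i/\xi$ preserves $\mathbb M$. Let $\eta_i$ be the endomorphism which it induces on $\mathsf H\otimes C$. Then $\eta_i\in\Lie G_{\mathrm{dR}}\otimes C$ and $\eta_i\eta_j=0$.

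By \eqref{eq:nu} we have $\nu_i\in p^{-c_2}\End\Lambda\otimes\Ai$ modulo $\xi^3$, where $c_2$ is a constant, equal to $0$ in case (ii). For $u\in T_pA_y$, the image of $\alpha(u)$ under $\eta_i$ is $\alpha(\nu_iu)/\xi$ modulo $\xi$. It lies in $p^{-c_2}\mathsf H^\circ$, because $\mathrm{gr}^1\mathbf A_{\mathrm{cris}}=\xi\OO_C$. Fargues' bound now gives
\begin{equation}\label{eq:eta}
\eta_i(F^\circ)\subset p^{-c_2-2/(p-1)}\,\mathsf H^\circ .
\end{equation}
In case (ii) we have $\nu_i\in R\otimes\Ai$ modulo $\xi^3$. So \eqref{eq:eta} also holds for the abelian variety $B_y$ with Tate module $R_p$.

\paragraph{Deforming.}
Let $S=\OO_C\langle z_1,\dots,z_n\rangle$. Choose $\epsilon\in\OO_C$ with $v(\epsilon)=4/(p-1)$ in case (ii). In case (i) take $\epsilon=p^{c_3}$, where $c_3\ge c_2+4$ is a constant such that $\epsilon p^{-4c_1}\fu_p\subset p\fv$. By \eqref{eq:eta},
\[
F_z=\Big(1+\epsilon\sum_iz_i\eta_i\Big)(F^\circ\otimes S)
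\]
is a Lagrangian direct summand of $\mathsf H^\circ\otimes S$. It is congruent to $F^\circ\otimes S$ modulo $p^{2/(p-1)}$, and modulo $p^2$ in case (i). These ideals have topologically nilpotent divided powers. By the theorems of Serre--Tate and Grothendieck--Messing \cite{Mes}, $F_z$ is the Hodge filtration of a principally polarized formal abelian scheme $A_z$ over $S$. It is constant modulo the ideal, and its fibre at $0$ is $A_y$. Its torsion of order prime to $p$ is constant.

Suppose that the level $M$ structure of $A_y$ extends over $\DD$. Then we get a map $f\colon\DD\to\mathcal A_{r,M}$. The Gauss--Manin connection of $A_z$ is the trivial connection on $\mathsf H\otimes S$. The formal germ of $X$ at $y$ is the locus where the parallel transport of the Hodge filtration stays in its $G_{\mathrm{dR}}$-orbit. Since $F_z$ stays in this orbit, $f$ factors through $X$. Moreover
\[
\Theta\big(f_*\partial/\partial z_i|_0\big)=\pm\epsilon\,(t/\xi)\,\bar\nu_i .
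\]
If $f$ lifts to $X_\Gamma$ with $f(0)=y$, we obtain
\[
|(f^*s/dz^m)(0)|=\big(|\epsilon|\,p^{-1/(p-1)}\big)^{nm}\,|s|_\fu(y).
\]
By Proposition \ref{prop:points}(i), this is the inequality of Proposition \ref{prop:discs}. It remains to check the two conditions, both of which concern the monodromy of $A_z$.

\subsection{The monodromy of the polydiscs}

\begin{proof}[End of the proof of Proposition \ref{prop:discs}(ii)]
Here $p\nmid M$, so the level $M$ structure extends. The same formula for $F_z$ deforms $B_y$. The isogeny $B_y\to A_y^{2r}$ respects the new filtrations, so it lifts. Hence the monodromy preserves $R_p$, and $f$ lifts to $X_{\Gamma(1)\cap R}$. The covering $X_{\Gamma\cap R}\to X_{\Gamma(1)\cap R}$ is Galois with group killed by $2$. It splits over $\DD$, since $p$ is odd, $\mathrm{Pic}\,\DD=0$ and every unit on $\DD$ is a square.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:discs}(i)]
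We show that $\pi_1(\DD,0)$ acts on $T_pA_y$ through $\exp\fv$. Since $\exp\fv\subset U_p\subset\overline\Gamma$, this gives both the level structure and the lift.

\emph{Step 1: period rings.} Let $\overline S$ be the completed ring of functions on the universal finite \'etale covering of $\DD$. It is perfectoid \cite[Lemma 10.1.6]{SW20}, and its tilt has no nontrivial finite \'etale coverings. Let $v$ be the spectral valuation on the tilt, with $v(p^\flat)=1$. For $\rho>0$ put
\[
v_\rho\Big(\sum p^j[a_j]\Big)=\min_j\,(j+\rho\,v(a_j)).
\]
Frobenius satisfies $v_\rho\circ\phi=v_{p\rho}$. Let $\rho_0=2/3$. Let $\BB_1$ be the period ring of the annulus $\rho_0\le\rho\le p\rho_0$, and let $\BB_0$ be that of the circle $\rho=\rho_0$. Write $\BB_i^\circ$ for their unit balls. The relative Fargues--Fontaine curve is obtained by gluing the two ends of the annulus by $\phi$. The divisor $\xi=0$ lies in the interior.

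We claim that $\phi-1\colon\BB_1^\circ\to\BB_0^\circ$ is surjective. By completeness it suffices to treat $b=p^j[a]$, by finding $u\in\BB_1$ of valuation at least $v_{\rho_0}(b)$ with
\[
v_{\rho_0}(\phi u-u-b)\ge v_{\rho_0}(b)+1.
\]
If $v(a)>0$, take $u=-\sum_{i\ge0}\phi^i(b)$. If $v(a)\le0$, solve $a_1^p-a_1=a$, so that $v(a_1)\ge v(a)/p$, and take $u=p^j[a_1]$. This works because $[a_1^p]-[a_1]-[a]=\sum_{i\ge1}p^i[b_i]$ with $v(b_i)\ge v(a)$.

\emph{Step 2: a factorization.} Lift $z_i$ to $\tilde z_i\in\Ai(\overline S)$. By \eqref{eq:nu} and the choice of $\epsilon$, there are $\tilde\nu_i\in p\fv\otimes\Ai$ congruent to $\epsilon\nu_i$ modulo $\xi^3$. Put
\[
Y=\xi^{-1}\sum_i\tilde z_i\tilde\nu_i .
\]
At both ends of the annulus $\xi$ is invertible and $v_\rho(\xi^{-1})\ge-1$. Thus $Y$ and $\phi(Y)$ lie in $\fv\otimes\BB_0^\circ$. We look for $Z\in\fv\otimes\BB_1^\circ$ with $\phi(Y)*\phi(Z)=Y*Z$. By \eqref{eq:BCH} this reads
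\[
\phi(Z)-Z=Y-\phi(Y)+Q(Y,Z)-Q(\phi Y,\phi Z).
\]
Since $Q$ is divisible by $p$, Step 1 gives a solution by successive approximation modulo powers of $p$.

We have $\nu_i\nu_j=0$, so $Y^2\in p^6\xi\End\Lambda\otimes\Ai(\overline S)$. Separating even and odd powers, we find
\begin{equation}\label{eq:expY}
\exp Y=(1+\xi u_0)+Y(1+\xi u_1),\qquad u_0,u_1\in\End\Lambda\otimes\Ai(\overline S).
\end{equation}
Therefore $\gamma=\exp(Y)\exp(Z)$ is a $\phi$-invariant matrix on the annulus, with at most a simple pole along $\xi=0$.

\emph{Step 3: the Tate module.} Let $\mathcal F$ be the vector bundle on the curve attached to the Dieudonn\'e crystal of $A_z$ modulo $p$. It is pulled back from the curve over $C$, because $A_z$ is constant modulo $p$. Its fibre along $\xi=0$ is $\mathsf H\otimes\overline S$. The rational Tate module of $A_z$ over $\overline S$ is the space of sections of $\mathcal F$ whose value along $\xi=0$ lies in $F_z\otimes\overline S$, compatibly with the action of $\pi_1$ (\cite[Sections 3.5 and 5.1]{SW13}, \cite[Theorem 15.2.3]{SW20}). For $A_y$ itself this identification is $\alpha$.

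For $u\in V_{\QQ_p}$, consider the meromorphic section $\alpha(\gamma u)$ of $\mathcal F$. Along $\xi=0$, the operator $Y$ maps $V\otimes\BB^+(\overline S)$ into $\mathbb M\otimes\BB^+(\overline S)$. So \eqref{eq:expY} shows that $\alpha(\gamma u)$ is regular there, with value
\[
\Big(1+\epsilon\sum_iz_i\eta_i\Big)\,\alpha(\exp(Z)u)\bmod\xi\ \in\ F_z\otimes\overline S .
\]
Hence $u\mapsto\alpha(\gamma u)$ maps $V_{\QQ_p}$ to the rational Tate module of $A_z$. It is injective, and thus bijective. In this trivialization $\sigma\in\pi_1$ acts by $\gamma^{-1}\sigma(\gamma)$. This matrix has entries in $\QQ_p$ and belongs to the group $\exp(\fv\otimes\BB_0^\circ)$. So it belongs to $\exp\fv$.

Finally, specialize at a point above $z=0$. There the $\tilde z_i$ become divisible by $\xi$, so $\gamma$ becomes regular and $\phi$-invariant. It is then constant, and lies in $\exp\fv$ for the same reason. Thus our trivialization agrees at the origin with that of $T_pA_y$, up to an element of $\exp\fv$.
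\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The primes $p\nmid NM_0$ contribute nothing, by Proposition \ref{prop:schwarz}(iii). At the other primes, Propositions \ref{prop:schwarz}(i) and \ref{prop:discs}(i) show that $\nrm_\can$ and $\nrm_{\fu_p}$ agree up to $p^{O(m)}$. Proposition \ref{prop:vol} then gives
\begin{equation}\label{eq:local}
\vol(\nrm_\can,\nrm_\Hdg)=c_\iota(\fu_p)+O(\log p).
\end{equation}
If $p\mid M_0$ and $p\nmid N$, then $c_\iota(\fu_p)=O(1)$ by \eqref{eq:SA}. It remains to average over $\iota$ and sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $p\mid NM_0$, Propositions \ref{prop:vol} and \ref{prop:schwarz}(ii) give
\[
\vol(\nrm_\can,\nrm_\Hdg)\ge c_\iota(\fu_R)-O(\log p/p).
\]
If $p\nmid M_0$ and $p\notin\mathcal P$, Proposition \ref{prop:discs}(ii) gives the reverse inequality with the same error. At the remaining primes it holds with error $O(\log p)$, by \eqref{eq:local} and Lemma \ref{lem:lie}(ii). We conclude because $\sum_{p\mid N}\log p/p=O(\log\log N)$.
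\end{proof}

\begin{remark}
The sum over $\mathcal P$ cannot be dropped from Theorem \ref{thm:B}. For $G=\mathrm{SL}_2$, the group $\Gamma_0(p)$ is of type $R$ for the Eichler order $R$ of level $p$. The corresponding conic reduces to a double line, and \eqref{eq:conic} gives $\frac12\log p$. The true value is $\frac34\log p+O(\log\log p)$, and this is what the Lie lattice gives.
\end{remark}

\begin{question}
Does Theorem \ref{thm:A} hold with error $O(\log\log N)$ for every $\Gamma$? Our proof loses a bounded power of $p$ in passing from $\fu_p$ to $\fv$, and we do not know how to avoid this.
\end{question}

\appendix
\section{Heights of the compact dual}\label{app}

In this appendix we prove Corollary \ref{cor}.

\paragraph{Part (i).} The group $\Gamma(N)$ is of type $R=\ZZ+N\End\Lambda$. The lattice $\fg\cap R$ lies between $N\fg_\ZZ$ and $\frac12N\fg_\ZZ$, so it is reduced away from $M_0$. By homogeneity $h(\Xd,N\fg_\ZZ)=n\log N$.

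\paragraph{Part (ii).} Let $x^*$ be the symplectic adjoint of $x$. Let $R$ be the ring of $x\in\End\Lambda$ such that $xe\equiv x^*e\equiv ue$ modulo $N$ for some $u\in\ZZ$. Both groups are of type $R$. Up to a factor $2$, the lattice $\fg\cap R$ equals $\fu=\{x\in\fg_\ZZ:xe\equiv0\bmod N\}$.

Let $p^k$ divide $N$ exactly, and let $w(W)$ be the valuation of the image of $e$ in $V/W$. The lattice $\fn_W\cap(\fg_\ZZ\otimes\OO_C)$ consists of the integral symmetric $r\times r$ matrices. In a suitable basis, $\fu$ imposes that the first column has valuation at least $k-w$. Hence
\[
\psi_\fu-\psi_0=r\,(k-\min(k,w))\log p .
\]
Let $Z=\{W:e\in W\}$, the Lagrangian Grassmannian of rank $r-1$. The metric $\psi_\fu$ is defined on the blow-up of the ideal $(I_Z,p^k)$ in the standard model. The special fibre of this blow-up has two components, at which $w=0$ and $w=k$, and the blow-up is generically smooth along both. So $\fu$ is reduced at $p$.

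Here $(\det\fn_W)^{-1}=\OO(r+1)$. Let $L=\OO(1)$, let $D$ be the exceptional divisor of $\mathrm{Bl}_Z\Xd$, and put $\mu(\tau)=(L-\tau D)^n/(L^n)$. The measure of the metric $\psi_0-(r+1)\tau\min(k,w)\log p$ has masses $\mu(\tau)$ and $1-\mu(\tau)$ at the two components. Integrating the derivative of the energy gives
\[
\frac{c_\iota(\fu)}{k\log p}=r-(r+1)\int_0^{r/(r+1)}(1-\mu(\tau))\,d\tau=(r+1)\int_0^{r/(r+1)}\mu(\tau)\,d\tau .
\]
The class $L-D$ defines the map $W\mapsto W+\langle e\rangle$, so it is nef and $\mu(1)=0$. For $r=1$ we have $\mu(\tau)=1-\tau$. For $r\ge2$ the conormal bundle of $Z$ is $\OO\oplus W'$, where $W'$ is the tautological bundle of $Z$. Thus $-\mu'(\tau)$ is proportional to the leading coefficient in $m$ of $\sum_{i\le\tau m}h^0(Z,(\Sym^iW')(m))$. By the Borel--Weil theorem, the $i$-th space is the representation of $\mathrm{Sp}_{2r-2}$ of highest weight $(m,\dots,m,m-i)$. By Weyl's formula, the leading term of its dimension is proportional to $x(1-x^2)^{r-2}$, where $x=1-i/m$. It follows that $-\mu'(\tau)$ is proportional to $(1-(1-\tau)^2)^{r-1}$. Therefore
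\[
\mu(\tau)=\int_0^{1-\tau}(1-x^2)^{r-1}dx\Big/\int_0^1(1-x^2)^{r-1}dx .
\]
Exchanging the integrals gives $c_\iota(\fu)=\kappa_r\,k\log p$, and Theorem \ref{thm:B} applies.

\paragraph{Part (iii).} Let $\mathfrak h=\Lie H\cap\fg_{\ZZ_p}$. By \eqref{eq:SA}, the group $U_p$ of $\Gamma^{(k)}$ contains a fixed open subgroup of $H$ and $\exp(p^{k+c}\fg_{\ZZ_p})$. Conversely, a fixed power of any element of $U_p$ lies in $1+p^2\End\Lambda_p$, where the logarithm is an isometry. So the Lie lattice agrees at $p$ with $\mathfrak h+p^k\fg_{\ZZ_p}$ up to a factor independent of $k$. Write $\mathrm{Ch}$ in a basis of $\fg_{\ZZ_p}$ adapted to $\mathfrak h$. The logarithm of its norm is then a maximum of finitely many affine functions of $k\log p$ with integer slopes. For large $k$ it is one of them, and Theorem \ref{thm:A} applies.

\end{document}
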